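\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}

\begin{document}

\title{Circle Points of Ptolemy Spaces and a Sharp Characterization of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foertsch and Schroeder proved that a compact Ptolemy space in which any three
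points lie on a circle is M\"obius equivalent to a round sphere. We show that
one of the three points may be confined to any set which does not lie on a
sphere between two points. In dimension $n$ this can be a set of $n+2$ points,
and this is optimal. Compactness is needed only near one of these points. More
generally, we describe all compact Ptolemy spaces having a point which lies on
a circle with every pair of points. The main step is to show that a locally
compact geodesic Ptolemy space with extendable geodesics is $\CAT(0)$.
\end{abstract}

\section{Introduction}

The main results of this paper, Theorems \ref{thm:sphere} and \ref{thm:class},
determine how much of a M\"obius structure is fixed by the circles through a few
of its points. We start with the result which they improve.

A metric space, with distance written $|xy|$, is a {\em Ptolemy space} if
\begin{equation}\label{eq:pt}
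|xz|\,|yw|\;\le\;|xy|\,|zw|+|xw|\,|yz|
\end{equation}
for all points $x,y,z,w$. A {\em circle} is a subset homeomorphic to $S^1$ on
which (\ref{eq:pt}) is an equality for all cyclically ordered quadruples. We
allow {\em extended} spaces, which may have one point at infinity, see Section
\ref{sec:prelim}. The sphere $S^n$ always carries its chordal metric.

\begin{theorem}[Foertsch--Schroeder \cite{FS}]\label{thm:FS}
Let $X$ be a compact extended Ptolemy space with at least three points, any
three of which lie on a circle. Then $X$ is M\"obius equivalent to $S^n$ for
some $n\ge1$.
\end{theorem}

Following \cite{BS}, a {\em sphere between} two distinct points $x,y$ is a level
set of the function $p\mapsto |px|/|py|$ on $X\sm\{x,y\}$, which takes the value
$1$ at infinity. This is a M\"obius invariant notion, and in $S^n$ it gives the
round hyperspheres.

\begin{theorem}\label{thm:sphere}
Let $X$ be an extended Ptolemy space with at least three points. Let $A\sub X$
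be a set which is not contained in a sphere between two points, and assume that
some point of $A$ has a compact neighbourhood in $X$. If for all $a\in A$ and
$x,y\in X$ there is a circle through $a,x,y$, then $X$ is M\"obius equivalent to
$S^n$ for some $n\ge1$.
\end{theorem}

Theorem \ref{thm:FS} is the case that $X$ is compact and $A=X$. In $S^n$ the set
$A$ may consist of any $n+2$ affinely independent points. The condition on $A$
is sharp: for every subset of a hypersphere of $S^n$ there is a counterexample
containing $S^n$ (Example \ref{ex:book}). The compact neighbourhood cannot be
dispensed with, as an infinite dimensional Hilbert space with a point at
infinity shows.

We deduce Theorem \ref{thm:sphere} from a classification.

\begin{definition}
A point $\om\in X$ is a {\em circle point} if for all $x,y\in X$ there is a
circle through $\om,x,y$. We write $P$ for the set of circle points.
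\end{definition}

Let $X_\om$ be the space $X\sm\{\om\}$ with the metric obtained by inversion at
$\om$. We call a metric space {\em geodesically complete} if any two distinct
points lie on a line, i.e.\ on an isometric copy of $\R$.

\begin{theorem}\label{thm:class}
Let $X$ be an extended Ptolemy space with at least three points.
\begin{enumerate}
\item[(i)] If $X$ is locally compact, then $\om$ is a circle point if and only
if $X_\om$ is a geodesically complete $\CAT(0)$ space.
\item[(ii)] Assume that $X$ has two circle points, one of which has a compact
neighbourhood. Then $X$ is compact, and for every $\om\in P$ there is an
isometry
\[
X_\om\cong\R^k\times Z,\qquad k\ge0,
\]
where $Z$ is a proper, geodesically complete $\CAT(0)$ Euclidean cone which does
not split off a factor $\R$. The cone may consist of its vertex $z_0$ alone.
Moreover $P=(\R^k\times\{z_0\})\cup\{\om\}$, so $P$ is M\"obius equivalent to
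$S^k$.
\item[(iii)] Conversely, if $k$ and $Z$ are as in (ii) and $\R^k\times Z$ is not
a point, then $(\R^k\times Z)\cup\{\infty\}$ is a compact extended Ptolemy space
with $P=(\R^k\times\{z_0\})\cup\{\infty\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:finite}
A compact extended Ptolemy space $X$ with at least three points is M\"obius
equivalent to a round sphere in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ has topological dimension at most $n$, where $n\ge 1$, and some
set of circle points has no M\"obius embedding into $S^{n-1}$.
\item[(b)] $X$ is a topological $n$-manifold without boundary, where $n\ge2$,
and some set of circle points has no M\"obius embedding into $S^{n-2}$.
\item[(c)] $X$ has two circle points, and one of them lies on only one circle
with any two further points.
\item[(d)] The set of circle points has nonempty interior.
\end{enumerate}
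\end{corollary}

For instance, a closed surface with a Ptolemy metric and three circle points is
M\"obius equivalent to $S^2$. The examples in Section \ref{sec:examples} show
that none of (a), (b), (c) can be weakened by one dimension, respectively by one
point.

The difficulty in Theorem \ref{thm:class} is that no curvature bound is assumed.
We say that a geodesic space has {\em extendable geodesics} if every nonconstant
geodesic segment can be prolonged a little, as a geodesic, beyond both
endpoints.

\begin{theorem}\label{thm:cat}
A locally compact geodesic Ptolemy space with extendable geodesics is $\CAT(0)$.
\end{theorem}

A complete geodesic Ptolemy space which is a topological manifold without
boundary has extendable geodesics by \cite[Section 2]{FS2}. Hence we obtain

\begin{corollary}\label{cor:manifold}
A complete geodesic Ptolemy space which is a topological manifold without
boundary is $\CAT(0)$.
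\end{corollary}

Whether all proper geodesic Ptolemy spaces are $\CAT(0)$ is a question which
arose from the work of Foertsch, Lytchak and Schroeder \cite{FLS} and is posed
in \cite{FS2,MS}. Positive answers were known for Busemann convex spaces
\cite{FLS}, for Riemannian and Finsler manifolds \cite{BFW}, and for metric
simplicial complexes with finitely many shapes \cite{BMW}. Without local
compactness there are geodesic Ptolemy spaces which are not $\CAT(0)$
\cite{FLS}. Theorem \ref{thm:cat} settles the case which occurs for circle
points. We do not settle the question when geodesics are not extendable, and we
do not consider the hemisphere theorem of \cite{FS}.

For spaces already known to be $\CAT(0)$, the link between geodesic inversions
and flat triangles is due to Buckley, Falk and Wraith \cite{BFW}, see also
\cite{BMW}. Recently Foertsch \cite[Theorem 1.3]{F} showed that the inversion of
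a complete $\CAT(0)$ space at a point is geodesic exactly if the space is a cone
with this vertex, and he studied the resulting decompositions. This is the
closest earlier result to Theorem \ref{thm:class}(ii). For compact $X$, the cone
structure in (ii) could also be obtained by combining it with Theorem
\ref{thm:cat}. We give a direct argument, which needs compactness near one point
only. The characterizations of Buyalo and Schroeder \cite{BS} and of Smirnov
\cite{Sm} go in another direction: they assume one circle and a large supply of
M\"obius involutions.

Section \ref{sec:prelim} fixes notation and lists the known facts which we use.
In Section \ref{sec:cat} we compute tangent cones and prove Theorem
\ref{thm:cat}. Section \ref{sec:circle} contains the proofs of the other results
and the examples.

\section{M\"obius Geometry and Nonpositive Curvature}\label{sec:prelim}

\subsection{Inversions, circles and lines}

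The following notions and facts are taken from \cite[Section 2]{FS}. An extended
metric space may contain one {\em remote} point, at distance $\infty$ from all
the others. Complements of closed balls form a basis of its neighbourhoods. An
injective map is {\em M\"obius} if it preserves the ratios
\[
(\,|xy||zw|:|xz||yw|:|xw||yz|\,)
\]
for all quadruples in which no point occurs more than twice. Here infinite
factors are cancelled. M\"obius equivalences are homeomorphisms and preserve the
Ptolemy property and circles. Stereographic projection is a M\"obius equivalence
between $S^n$ and $\R^n\cup\{\infty\}$.

If $X$ is an extended Ptolemy space and $o\in X$ is not remote, then
\[
d_o(x,y)=\frac{|xy|}{|ox|\,|oy|},\qquad d_o(x,\infty)=\frac1{|ox|}
\]
defines a M\"obius equivalent extended metric with remote point $o$. For the
remote point itself we keep the given metric. This defines the Ptolemy space
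$X_\om$ for every $\om\in X$.

A {\em geodesic} is an isometric map defined on an interval. The circles through
$\om$ are exactly the sets $\ell\cup\{\om\}$, where $\ell$ is a line in $X_\om$.
Thus we have

\begin{lemma}\label{lem:lines}
A point $\om$ is a circle point if and only if $X_\om$ is geodesically complete.
\end{lemma}

In a geodesically complete space every nonconstant geodesic segment lies on a
line. Indeed, take a line through its endpoints and substitute the given segment
for the part between them. In particular geodesics are extendable.

\subsection{Convexity and normed spaces}

We use the Ptolemy inequality in the form
\begin{equation}\label{eq:pt2}
\big|\,|px|\,|qy|-|py|\,|qx|\,\big|\;\le\;|pq|\,|xy| .
\end{equation}
Applied to $p$ and three points of a geodesic $c$, it shows that
$t\mapsto|p\,c(t)|$ is convex. If $v$ is a nonconstant geodesic starting at
$v(0)$, we write $\partial_vd_p$ for the right derivative of
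$t\mapsto|p\,v(t)|$ at $0$.

\begin{theorem}[Schoenberg \cite{Sch}]\label{thm:sch}
If a real normed space satisfies the Ptolemy inequality, then its norm comes
from an inner product.
\end{theorem}

\subsection{$\CAT(0)$ spaces and cones}

Every $\CAT(0)$ space is Ptolemy \cite{FLS}. A geodesic space is $\CAT(0)$ if and
only if
\begin{equation}\label{eq:CN}
|py|^2+|pz|^2\;\ge\;2|po|^2+\tfrac12|yz|^2
\end{equation}
for all $p,y,z$ and every midpoint $o$ of $y$ and $z$ \cite[II.1.9]{BH}.

Let $M$ be a complete $\CAT(0)$ space. The distance between two geodesics is a
convex function. From every point there issues a ray asymptotic to a given ray
$c$, and the Busemann function $\lim_{t\to\infty}(|x\,c(t)|-t)$ decreases at
unit speed along it \cite[II.2.2, II.8]{BH}. We also need the product
decomposition theorem \cite[II.2.14]{BH}: if every point of $M$ lies on a line
at bounded distance from a fixed line, then $M$ is isometric to a product
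$\R\times M'$.

We call $o$ a {\em vertex} of a geodesic space if every other point lies on a ray
from $o$, and if for any two such rays $v,w$ there is $\theta\in[0,\pi]$ with
\begin{equation}\label{eq:cone}
|v(s)\,w(t)|^2=s^2+t^2-2st\cos\theta\qquad\text{for all }s,t\ge0 .
\end{equation}
This says that the space is the {\em Euclidean cone} over its set of rays from
$o$, with the angle $\theta$ as metric. Each point other than $o$ then lies on
exactly one such ray, and the {\em dilations} $\delta_\la(v(s))=v(\la s)$
multiply distances by $\la$.

\section{Ptolemy spaces with extendable geodesics}\label{sec:cat}

In this section $M$ is a geodesic Ptolemy space with extendable geodesics and
with at least two points, and $o\in M$ is a point with a compact neighbourhood.
After rescaling, the closed unit ball $B$ around $o$ is compact. Let $U$ be the
open unit ball and $S=B\sm U$. Let $C(S)$ be the space of continuous functions on
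$S$ with the supremum norm.

The proof of Theorem \ref{thm:cat} runs as follows. The distances to the points
of $S$ embed $U$ isometrically into $C(S)$. The Ptolemy inequality makes the
rescaled images equicontinuous, so they converge to a cone $T\sub C(S)$.
Schoenberg's theorem, applied to planes tangent to $T$, shows that $T$ is a
Euclidean cone. Finally the Ptolemy inequality, differentiated at $o$, turns
into the $\CAT(0)$ comparison.

Distance coordinates are a standard tool in the presence of extendable geodesics,
see e.g.\ \cite{LN}. The plan of embedding into a normed space and then applying
Theorem \ref{thm:sch} comes from \cite{FS,FS2}, where the embedding is given by
affine functions. First order consequences of (\ref{eq:pt2}) are also exploited
in \cite{FLS,FS2,BS}.

\subsection{The tangent cone}

Define $\Phi:B\to C(S)$ by $\Phi(x)(p)=|px|-1$. Note that $\Phi(o)=0$.

\begin{lemma}\label{lem:embed}
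Every nonconstant geodesic segment in $U$ extends to a geodesic with both
endpoints in $S$ and all other points in $U$. For $x,y\in U$ we have
\begin{equation}\label{eq:embed}
|xy|=\max_{p\in S}\big(\Phi(x)-\Phi(y)\big)(p)=\|\Phi(x)-\Phi(y)\| .
\end{equation}
\end{lemma}

\begin{proof}
Take a maximal extension with values in $U$. Its domain is bounded, and since $B$
is compact it extends to a geodesic $[\al,\be]\to B$. An endpoint in $U$ would
allow a further prolongation in $U$. So both endpoints lie in $S$.

By convexity, a geodesic from $x$ to $y\ne x$ stays in $U$. Extending it beyond
$y$, we find $p\in S$ with $|px|-|py|=|xy|$. Together with the triangle
inequality this gives (\ref{eq:embed}).
\end{proof}

Let $\cR$ be the set of geodesics $v:[0,1]\to B$ with $v(0)=o$. It is compact
with respect to uniform convergence, and by Lemma \ref{lem:embed} every point of
$U$ lies on some $v\in\cR$.

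By (\ref{eq:pt2}) with $y=o$, the function $\Phi(x)$ is $|ox|$-Lipschitz on $S$.
So for $v\in\cR$ and $0<t<1$ the functions $\Phi(v(t))/t$ are $1$-Lipschitz and
have norm $1$. By convexity they decrease pointwise as $t\downarrow0$. Hence they
converge uniformly to a function $Dv\in C(S)$ of norm $1$. It depends only on
the germ of $v$, so $Dv$ is defined for every nonconstant geodesic issuing from
$o$. We put
\[
T=\{t\,Dv\;:\;t\ge0,\ v\in\cR\}\sub C(S).
\]
Given positive numbers $\ep_i\to0$, we say that a sequence $x_i\in U$ {\em
represents} $a\in C(S)$ if $\Phi(x_i)/\ep_i\to a$. For example $v(t\ep_i)$
represents $t\,Dv$. If $x_i$ and $y_i$ represent $a$ and $b$, then by
(\ref{eq:embed})
\begin{equation}\label{eq:limdist}
|x_iy_i|/\ep_i\to\|a-b\| .
\end{equation}

\begin{lemma}\label{lem:blowup}
If $|ox_i|/\ep_i$ is bounded, then a subsequence of $x_i$ represents an element
of $T$.
\end{lemma}

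\begin{proof}
Write $x_i=v_i(t_i)$ with $v_i\in\cR$. Passing to a subsequence, we have
$v_i\to v\in\cR$ and $t_i/\ep_i\to t$. If $t=0$, then $x_i$ represents $0$. Let
$t>0$ and fix $\delta\in(0,1)$. For large $i$, convexity gives the pointwise
inequalities
\[
\Phi(x_i)/t_i\le\Phi(v_i(\delta))/\delta,\qquad \Phi(v(t_i))/t_i\ge Dv .
\]
The first equality in (\ref{eq:embed}) involves no absolute value, so these
one-sided bounds suffice to conclude that
\[
\limsup_{i\to\infty}\frac{|x_i\,v(t_i)|}{t_i}
\le\lim_{i\to\infty}\Big\|\frac{\Phi(v_i(\delta))}{\delta}-Dv\Big\|
=\Big\|\frac{\Phi(v(\delta))}{\delta}-Dv\Big\| .
\]
The right hand side tends to $0$ with $\delta$. Thus $|x_i\,v(t_i)|=o(\ep_i)$,
and $x_i$ represents $t\,Dv$.
\end{proof}

For $p\in M\sm\{o\}$ and $a\in T$ we define
\[
g_p(a)=\lim_{i\to\infty}\frac{|px_i|-|po|}{\ep_i},
\]
where $x_i$ represents $a$. If $a=t\,Dv$, then $|x_i\,v(t\ep_i)|=o(\ep_i)$ by
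(\ref{eq:limdist}). So the limit exists, is equal to $t\,\partial_vd_p$, and
depends only on $a$. The function $g_p:T\to\R$ is $1$-Lipschitz and positively
homogeneous. For $p\in S$ we have $g_p(a)=a(p)$.

Call an isometric map $\si:\R\to T$ an {\em admissible line} if $g_p\circ\si$ is
convex for all $p\in M\sm\{o\}$.

\begin{lemma}\label{lem:T}
Let $a,b\in T$.
\begin{enumerate}
\item[(1)] $T$ is a Ptolemy space.
\item[(2)] The function $a-b$ is $\|a-b\|$-Lipschitz on $S$.
\item[(3)] For $p,q\in M\sm\{o\}$ we have
$\big|\,|oq|\,g_p(a)-|op|\,g_q(a)\big|\le|pq|\,\|a\|$.
\item[(4)] If $a\ne b$, there is an admissible line $\si$ with $\si(0)=a$ and
$\si(\|a-b\|)=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from (\ref{eq:limdist}). Let $x_i,y_i$ represent $a,b$. For
$p,q\in S$ we have
\[
|px_i||qy_i|-|py_i||qx_i|=\ep_i\big((a-b)(p)-(a-b)(q)\big)+o(\ep_i),
\]
so (\ref{eq:pt2}) gives (2). For (3), write (\ref{eq:pt2}) for $p,q,x_i,o$ as
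\[
\big|\,|oq|\,(|px_i|-|po|)-|op|\,(|qx_i|-|qo|)\big|\le|pq|\,|ox_i|
\]
and divide by $\ep_i$.

For (4), let $c_i$ be a geodesic with $c_i(0)=x_i$ and $c_i(|x_iy_i|)=y_i$,
extended as in Lemma \ref{lem:embed}. For large $i$ it maps $[-\frac12,\frac12]$
into $U$. The maps $t\mapsto\Phi(c_i(\ep_it))/\ep_i$ are isometric on intervals
which exhaust $\R$. By Lemma \ref{lem:blowup} and the Arzel\`a--Ascoli theorem, a
subsequence converges locally uniformly to an isometric map $\si:\R\to T$, with
$\si(0)=a$ and $\si(\|a-b\|)=b$. The function $g_p\circ\si$ is the limit of the
convex functions $t\mapsto(|p\,c_i(\ep_it)|-|po|)/\ep_i$.
\end{proof}

\subsection{The law of cosines in the tangent cone}

\begin{lemma}\label{lem:develop}
Let $\si$ be an admissible line. There is a unit speed straight line $\bar\si$ in
the Euclidean plane with $\|\si(t)\|=|\bar\si(t)|$ for all $t$. For $t$ outside a
countable set, $\si$ is differentiable in $C(S)$ and
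\begin{equation}\label{eq:develop}
\|\al\si(t)+\be\si'(t)\|=|\al\bar\si(t)+\be\bar\si'(t)|
\qquad\text{for all }\al,\be\in\R .
\end{equation}
\end{lemma}

\begin{proof}
For $p\in S$ the function $t\mapsto\si(t)(p)$ is convex. So for $t$ outside a
countable set it is differentiable at $t$ for all $p$ in a fixed countable dense
subset of $S$. Fix such a $t$. The difference quotients
$(\si(t+h)-\si(t))/h$ are $1$-Lipschitz on $S$ by Lemma \ref{lem:T}(2), hence
they converge uniformly as $h\to0$. Thus $\si'(t)$ exists in $C(S)$, and it has
norm $1$.

Let $V\sub C(S)$ be the linear span of $\si(t)$ and $\si'(t)$. For $\al,\be\in\R$
and small $h>0$ the point
\[
(1+\al h)\,\si(t+\be h)=\si(t)+h\big(\al\si(t)+\be\si'(t)\big)+o(h)
\]
lies in $T$. We apply the Ptolemy inequality to four such points, divide by $h^2$
and let $h\to0$. This shows that $V$ is Ptolemy. By Theorem \ref{thm:sch} it is
an inner product space. Consequently the locally Lipschitz function
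$u=\|\si\|^2$ is differentiable at $t$, its derivative is twice the inner product
of $\si(t)$ and $\si'(t)$, and
\begin{equation}\label{eq:gram}
\|\al\si(t)+\be\si'(t)\|^2=\al^2u(t)+\al\be\,u'(t)+\be^2 .
\end{equation}

Now let $\phi$ be a smooth function with compact support in $(-r,r)$. For every
$\ep\in\R$, the Lipschitz curve $(1+\ep\phi)\si$ in $C(S)$ joins $\si(-r)$ to
$\si(r)$. Hence the integral of its speed over $[-r,r]$ is at least $2r$. By the
Cauchy--Schwarz inequality and (\ref{eq:gram}),
\[
\int_{-r}^r\Big(\ep^2\phi'^2u+\ep\phi'(1+\ep\phi)\,u'+(1+\ep\phi)^2\Big)\,dt
\;\ge\;2r ,
\]
with equality for $\ep=0$. Therefore $\int(\phi'u'+2\phi)\,dt=0$, i.e.\ $u''=2$
in the sense of distributions. Since $u\ge0$ on $\R$, we have
$u(t)=(t-t_0)^2+\eta^2$ for some $t_0,\eta\in\R$. With $\bar\si(t)=(t-t_0,\eta)$,
equation (\ref{eq:gram}) becomes (\ref{eq:develop}).
\end{proof}

For $a,b\in T$ we put
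\[
\langle a,b\rangle=\tfrac12\big(\|a\|^2+\|b\|^2-\|a-b\|^2\big).
\]

\begin{lemma}\label{lem:cos}
For $a,b\in T$ and $s,t\ge0$ we have
$\langle sa,tb\rangle=st\,\langle a,b\rangle$.
\end{lemma}

\begin{proof}
We may assume $s,t>0$. It suffices to prove the inequality $\ge$, because it can
then be applied to $sa,tb$ and the factors $1/s,1/t$. The case $a=b$ is clear.
Otherwise put $L=\|a-b\|$ and take an admissible line with $\si(0)=a$ and
$\si(L)=b$. Then $\langle a,b\rangle$ is the Euclidean scalar product of
$\bar\si(0)$ and $\bar\si(L)$. For $0\le\tau\le1$ let
\[
\la(\tau)=(1-\tau)s+\tau t,\qquad\mu(\tau)=\tau tL/\la(\tau).
\]
The function $\mu$ increases strictly from $0$ to $L$, and
\[
\la(\tau)\,\bar\si(\mu(\tau))=(1-\tau)\,s\bar\si(0)+\tau\,t\bar\si(L).
\]
By (\ref{eq:develop}), the Lipschitz curve $\tau\mapsto\la(\tau)\si(\mu(\tau))$
from $sa$ to $tb$ has the same speed as this segment, outside a countable set.
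Thus $\|sa-tb\|\le|s\bar\si(0)-t\bar\si(L)|$, which is the desired inequality.
\end{proof}

The next lemma is a first variation formula.

\begin{lemma}\label{lem:first}
Let $w$ be a geodesic from $o$ to $p\ne o$. Then $g_p(a)=-\langle a,Dw\rangle$
for all $a\in T$.
\end{lemma}

\begin{proof}
Put $b=Dw$. Then $g_p(b)=\partial_wd_p=-1$, so we may assume $a\neq b$. For
$t>0$, Lemma \ref{lem:cos} gives
\[
g_p(a)\le g_p(tb)+\|a-tb\|=-t+\sqrt{t^2-2t\langle a,b\rangle+\|a\|^2}\, .
\]
Letting $t\to\infty$ we obtain $g_p(a)\le-\langle a,b\rangle$.

For the converse, let $L=\|a-b\|$, let $\si$ be an admissible line with
$\si(0)=b$ and $\si(L)=a$, and let $u=\|\si\|^2$. By Lemma \ref{lem:develop} we
have $u(t)=1+u'(0)t+t^2$, whence $\langle a,b\rangle=1+Lu'(0)/2$. The convex
function $g_p\circ\si$ is bounded below by $-\sqrt u$, with equality at $0$. Its
right derivative at $0$ is therefore at least $-u'(0)/2$. By convexity,
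\[
g_p(a)\ge-1-Lu'(0)/2=-\langle a,b\rangle .\qedhere
\]
\end{proof}

\subsection{Comparison of hinges}

\begin{proposition}\label{prop:hinge}
Let $v,w$ be geodesics from $o$ to points $x,y\ne o$, and let $s=|ox|$, $t=|oy|$.
Put $L=\|s\,Dv-t\,Dw\|$. Then
\begin{equation}\label{eq:L}
L^2=s^2+t^2+2st\,\partial_vd_y
\end{equation}
and
\begin{equation}\label{eq:hinge}
L=\sup_{\xi\in T,\ \|\xi\|=1}\big|t\,g_x(\xi)-s\,g_y(\xi)\big|\;\le\;|xy| .
\end{equation}
\end{proposition}

\begin{proof}
Put $a=Dv$ and $b=Dw$. By Lemma \ref{lem:cos} we have
$L^2=s^2+t^2-2st\langle a,b\rangle$. By Lemma \ref{lem:first} we have
$\langle a,b\rangle=-g_y(a)=-\partial_vd_y$. This proves (\ref{eq:L}). The first
formula is symmetric in $s$ and $t$, so also $L=\|ta-sb\|$.

The inequality in (\ref{eq:hinge}) is Lemma \ref{lem:T}(3). To compute the
supremum, note that by Lemmas \ref{lem:cos} and \ref{lem:first}
\[
h(\xi):=t\,g_x(\xi)-s\,g_y(\xi)=\langle\xi,sb\rangle-\langle\xi,ta\rangle .
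\]
A unit vector $\xi\in T$ is of the form $Dc$ with $c\in\cR$. Hence
$\langle\xi,\cdot\,\rangle=-g_{c(1)}$ is $1$-Lipschitz, and $|h(\xi)|\le L$. If
$L>0$, take an admissible line with $\si(0)=ta$ and $\si(L)=sb$. Then
\[
2h(\si(\tau))=s^2-(\tau-L)^2-t^2+\tau^2=2\tau L+O(1),\qquad
\|\si(\tau)\|=\tau+O(1)
\]
as $\tau\to\infty$. Since $h$ is positively homogeneous, the supremum is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
We check (\ref{eq:CN}), where we may assume $y\ne z$ and $p\ne o$. Let $v$ and
$\bar v$ be geodesics from the midpoint $o$ to $y$ and to $z$, and let
$s=|yz|/2$. Proposition \ref{prop:hinge} applies at $o$ and gives
\begin{align*}
|py|^2&\ge s^2+|po|^2+2s\,|po|\,\partial_vd_p,\\
|pz|^2&\ge s^2+|po|^2+2s\,|po|\,\partial_{\bar v}d_p .
\end{align*}
These inequalities are scale invariant, so the normalization of $B$ plays no
role. Together $v$ and $\bar v$ form a geodesic, so
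$\partial_vd_p+\partial_{\bar v}d_p\ge0$ by convexity. Adding the two
inequalities yields (\ref{eq:CN}).
\end{proof}

\section{Ptolemy spaces with circle points}\label{sec:circle}

In this section $X$ is an extended Ptolemy space with at least three points.
Part (i) of Theorem \ref{thm:class} follows at once from Lemma \ref{lem:lines}
and Theorem \ref{thm:cat}, because $X_\om$ is an open subset of $X$.

\subsection{A second circle point}

We show that a circle through $o,x,y$ forces equality in (\ref{eq:hinge}). At a
second circle point the space therefore coincides with its tangent cone.

\begin{proposition}\label{prop:vertex}
Let $\om$ be a circle point, and let $o\in M=X_\om$.
\begin{enumerate}
\item[(1)] If $o$ is a circle point with a compact neighbourhood, then $o$ is a
vertex of $M$, and $M$ is proper.
\item[(2)] If $o$ is a vertex of $M$, then $o$ is a circle point.
\end{enumerate}
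\end{proposition}

\begin{proof}
(1) The space $M$ is geodesically complete, so Section \ref{sec:cat} applies at
$o$. Let $x,y,v,w,s,t$ be as in Proposition \ref{prop:hinge}. We claim that
\begin{equation}\label{eq:log}
|xy|=\|s\,Dv-t\,Dw\| .
\end{equation}
For $x=y$ this follows from (\ref{eq:hinge}). Otherwise take a circle through
$o,x,y$. On it choose points $z_i\to o$ such that $o,z_i,x,y$ are distinct and
in cyclic order. The Ptolemy equality $s\,|z_iy|=|oz_i|\,|xy|+t\,|z_ix|$ can be
written as
\[
s\,(|yz_i|-|yo|)-t\,(|xz_i|-|xo|)=|oz_i|\,|xy| .
\]
Let $\ep_i=|oz_i|$. By Lemma \ref{lem:blowup} a subsequence of $z_i$ represents a
unit vector $\xi\in T$, and we obtain $s\,g_y(\xi)-t\,g_x(\xi)=|xy|$. Now
(\ref{eq:hinge}) gives (\ref{eq:log}).

Every point of $M\sm\{o\}$ lies on a ray from $o$. For two such rays $v,w$,
equation (\ref{eq:log}) and Lemma \ref{lem:cos} give (\ref{eq:cone}) with
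$\cos\theta=\langle Dv,Dw\rangle$. So $o$ is a vertex. One closed ball around $o$
is compact, and by dilation all of them are.

(2) Let $j:X\to X$ exchange $o$ and $\om$, and let $j(v(s))=v(1/s)$ for every ray
$v$ from $o$ and $s>0$. By (\ref{eq:cone}) we have $|j(x)\,j(y)|=d_o(x,y)$ for
all $x,y\in X\sm\{o\}$. So $X_o$ is isometric to $X_\om$, and Lemma
\ref{lem:lines} applies.
\end{proof}

\subsection{The set of circle points}

The following splitting is a standard property of cones. We include the proof.

\begin{lemma}\label{lem:split}
A proper, geodesically complete $\CAT(0)$ space with two distinct vertices splits
off a factor $\R$.
\end{lemma}

\begin{proof}
Let $\ell$ be a line such that $\ell(0)$ and $\ell(r)$ are vertices, with $r>0$.
For every point $x$ the function $t\mapsto|x\,\ell(t)|^2-t^2$ is affine on
$[0,\infty)$ and on $(-\infty,r]$ by (\ref{eq:cone}). So it is affine on $\R$,
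say with slope $-2\be(x)$. The Busemann functions of the two ends of $\ell$ are
then $-\be$ and $\be$. Along the two rays from $x$ which are asymptotic to these
ends, the $1$-Lipschitz function $\be$ increases, respectively decreases, at unit
speed. Hence the two rays form a line. It is at bounded distance from $\ell$, and
the product decomposition theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(ii) and (iii)]
We first consider a product $\R^k\times Z$, where $Z$ is a proper $\CAT(0)$
space. A line in the product is a pair of constant speed lines, possibly
constant, and likewise for rays. Hence the product is geodesically complete if
and only if $Z$ is, and by (\ref{eq:cone}) a point $(e,z)$ is a vertex of the
product if and only if $z$ is a vertex of $Z$. If $Z$ is geodesically complete,
has a vertex $z_0$ and has no factor $\R$, then by Lemma \ref{lem:split} the set
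of vertices of the product is $\R^k\times\{z_0\}$.

(iii) The space $\R^k\times Z$ is proper, unbounded and $\CAT(0)$. So adding
$\infty$ gives a compact extended Ptolemy space. The point $\infty$ is a circle
point by Lemma \ref{lem:lines}. By Proposition \ref{prop:vertex} the other circle
points are exactly the vertices.

(ii) Let $o\in P$ have a compact neighbourhood, and let $\om'\in P\sm\{o\}$. By
Proposition \ref{prop:vertex} the space $X_{\om'}$ is proper, so $X$ is compact.
Now let $\om\in P$ be arbitrary. By part (i) and Proposition \ref{prop:vertex},
$X_\om$ is a proper, geodesically complete $\CAT(0)$ space with a vertex. If it
has a factor $\R^k$, then every closed unit ball contains $k$ points at mutual
distance $\sqrt2$. By properness there is therefore a splitting
$X_\om\cong\R^k\times Z$ with $k$ maximal. By the first paragraph $Z$ has the
stated properties, and (iii) identifies $P$.
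\end{proof}

\subsection{Characterizations of spheres}

Let $X_\om=\R^k\times Z$ be as in Theorem \ref{thm:class}(ii). If $Z$ is a point,
then $k\geq 1$ and $X$ is M\"obius equivalent to $S^k$. If $Z$ is not a point,
then it contains a line $\ell$ with $\ell(0)=z_0$. In each of the following
proofs we assume that such a line exists and derive a contradiction.

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
A single point lies on a sphere between any two other points. So $A$ has at
least two points. Since $A\sub P$, Theorem \ref{thm:class}(ii) applies. Every
point of $\R^k\times\{z_0\}$ is equidistant from $(0,\ell(1))$ and
$(0,\ell(-1))$. Hence all of $P$, including the remote point $\om$, lies on one
sphere between these two points. This contradicts the assumption on $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
In all four cases $X$ has at least two circle points. For (a) and (b), note that
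a set with at most two points has a M\"obius embedding into $S^0$. For (d), note
that a space with a circle point has no isolated points. So Theorem
\ref{thm:class}(ii) applies, and $P$ is M\"obius equivalent to $S^k$.

(a) Here $k\ge n$. Then the subset $\R^k\times\ell$ has dimension greater than
$n$, which is impossible.

(b) Here $k\ge n-1$, and $\R^k\times\ell$ is a closed copy of $\R^{k+1}$ in the
connected $n$-manifold $X_\om$. By invariance of domain, $k+1=n$ and this copy is
open, so it is all of $X_\om$. Thus $Z=\ell$, although $Z$ has no factor $\R$.

(c) Choose $\om$ to be the circle point with the uniqueness property. Then two
distinct points of $Z$ lie on only one line. Let $x\in Z$, and extend the ray
from $x$ asymptotic to $\ell|_{[0,\infty)}$ to a line $m$ with $m(0)=x$. The
lines $m_\la(t)=\delta_\la(m(t/\la))$ satisfy
\[
|m_\la(t)\,\ell(t)|=\la\,|m(t/\la)\,\ell(t/\la)|\qquad\text{for all }t\in\R,
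\]
and for $t\ge0$ this is at most $\la|xz_0|$. Along a sequence $\la_i\to0$ they
converge to a line which agrees with $\ell$ on $[0,\infty)$, and hence
everywhere. Taking $t=-1$ we find
\[
\la_i\,|m(-1/\la_i)\,\ell(-1/\la_i)|\to0 .
\]
So the convex function $t\mapsto|m(t)\,\ell(t)|$ is bounded for $t\le0$ as well
as for $t\ge0$. Since $x$ was arbitrary, the product decomposition theorem gives
a factor $\R$ of $Z$, a contradiction.

(d) The existence of $\ell$ shows that $z_0$ is not isolated in $Z$. Hence $P$
has empty interior, contrary to the assumption.
\end{proof}

\subsection{Examples}\label{sec:examples}

A set of $n+2$ affinely independent points of $S^n$ has no M\"obius embedding
into $S^{n-1}$. Indeed, the matrix $(|x_ix_j|^2)=(2-2\,x_i\cdot x_j)$ has rank
$n+2$ for such a set and rank at most $n+1$ for points of $S^{n-1}$, while a
M\"obius map only multiplies its rows and columns by positive numbers. So $n+2$
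circle points can suffice in Corollary \ref{cor:finite}(a), and $n+1$ in (b).

The spaces below are not M\"obius equivalent to spheres, because not all of their
points are circle points. In the first two examples the vertex of $Z$ is the
only point without a Euclidean neighbourhood, so $Z$ has no factor $\R$ and
Theorem \ref{thm:class}(iii) applies.

\begin{example}\label{ex:book}
Let $Z$ consist of three rays glued at their initial points, and let
$X=(\R^{n-1}\times Z)\cup\{\infty\}$ with $n\ge1$. This is a compact Ptolemy
space of dimension $n$. Any two of the rays determine a M\"obius copy of $S^n$ in
$X$, and $P$ is a hypersphere of this copy. So every subset of a hypersphere of
$S^n$ consists of circle points of such a space. Thus the condition on $A$ in
Theorem \ref{thm:sphere} is sharp, and $S^{n-1}$ cannot be replaced by $S^{n-2}$
in Corollary \ref{cor:finite}(a).
\end{example}

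\begin{example}
Let $Z$ be the Euclidean cone over a circle of length greater than $2\pi$, with
its intrinsic metric, and let $X=(\R^{n-2}\times Z)\cup\{\infty\}$ with $n\ge2$.
Then $X$ is homeomorphic to $S^n$, and $P$ is M\"obius equivalent to $S^{n-2}$.
So Corollary \ref{cor:finite}(b) is sharp.
\end{example}

\begin{example}
Let $X=\mathbb{H}^n\cup\{\infty\}$, where $\mathbb{H}^n$ is the real hyperbolic
space of dimension $n\ge2$. The point $\infty$ lies on exactly one circle with
any two further points. Since $\mathbb{H}^n$ has no vertex, there is no other
circle point. So the second circle point in Corollary \ref{cor:finite}(c) is
needed.
\end{example}

\end{document}
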